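\documentclass{lmcs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\slr}{\textsf{SLR}}
\newcommand{\twb}{\textsf{TWB}}
\newcommand{\pr}[1]{\mathsf{#1}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\nexp}{\textsf{NEXPTIME}}
\newcommand{\nnexp}{\textsf{2NEXPTIME}}
\newcommand{\conexp}{\textsf{co-NEXPTIME}}
\newcommand{\connexp}{\textsf{co-2NEXPTIME}}
\newcommand{\ptime}{\textsf{PTIME}}

\begin{document}

\title[Optimal Bounds and Exact Complexity for Treewidth Boundedness]
{Treewidth Boundedness in the Separation Logic of Relations: Optimal Bounds and Exact Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bozga, Bueri, Iosif and Zuleger proved that one can decide whether the models of a formula of the Separation Logic of Relations, with inductive definitions, have bounded treewidth. They left open the optimal value of the bound. We determine this value, up to constant factors in the exponents. It is triply exponential in the size of the input, and it exceeds the estimate stated in their paper. We also settle the complexity of the problem. It is \connexp-complete in general, \conexp-complete for every fixed signature that is not unary, and \ptime-complete if the number of variables per rule is fixed as well.
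\end{abstract}

\maketitle

\section{Introduction}

Treewidth governs the decidability of logical theories of finite structures. Monadic second order logic is decidable over the structures of treewidth at most $k$, for each $k$ \cite{Cou90}. With quantification over sets of edges, it is undecidable over every class of graphs of unbounded treewidth \cite{See91}. Given a specification of a set of structures, one therefore wants to know whether the treewidth of its models is bounded and, if so, by how much. This is the \emph{treewidth boundedness problem}.

We study this problem for the \emph{Separation Logic of Relations} (\slr), a variant of Separation Logic \cite{Rey02} whose separating conjunction splits the set of tuples of a relational structure. Together with inductive definitions, logics of this kind describe the architectures of distributed systems \cite{BBI22}. Inductive definitions resemble graph grammars, except that distinct existential variables may take the same value, provided that no two tuples collapse. Such identifications can make the treewidth unbounded.

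Bozga, Bueri, Iosif and Zuleger \cite{BBIZ23} proved that the problem is decidable for \slr. Their main theorem also states a doubly exponential estimate of the treewidth in the bounded case. They leave the optimal bound for future work, and give no complexity bounds. We answer both questions.

The first result is the optimal bound, in terms of the measures used in \cite{BBIZ23}. Consider definitions with $P$ predicates and $R$ relation symbols of arity at most $a$, whose rules have at most $v$ variables and $p$ predicate atoms. Let $\W$ be the largest treewidth of a model of such definitions, among those that are treewidth bounded. We prove that
\[
\log \W \;=\; \Theta(P)\cdot\Big(2^{\Theta(R(v-1)^a)}+v^{\Theta(v)}\log p\Big)
\]
for all $P\ge4$, $R\ge1$, $v\ge3$, $a\ge2$ and $p\ge2$, with absolute constants (Theorem~\ref{thm:bound}). In terms of the size of the input, the optimal bound is triply exponential (Corollary~\ref{cor:size}). The lower bound shows that the estimate in \cite{BBIZ23} is incorrect, already for one binary relation symbol (Remark~\ref{rem:error}). Their decidability statement is correct, and our proofs establish it independently.

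The second result is the exact complexity (Theorem~\ref{thm:complexity}). The problem is \connexp-complete. It becomes \conexp-complete if $a$ or $v$ is bounded, and \ptime-complete if $R$, $a$ and $v$ are all bounded.

Both upper bounds come from one criterion (Theorem~\ref{thm:criterion}). The treewidth is unbounded exactly when the repeatable parts of some derivation can be glued into a connected pattern with two independent cycles. In that case there are arbitrarily large models whose treewidth is linear in their size.

\subsection{Related work}
The problem was raised by Iosif and Zuleger \cite{IZ23}. Our starting point is its solution in \cite{BBIZ23}, from which we take several ideas: models as quotients of canonical models, the separation of a derivation into a bounded part and repeatable parts, persistent variables, and colors that control which elements may be identified. The criterion of \cite{BBIZ23} asks for two connected structures, obtained by iterated fusion, that have three elements each with disjoint colors. The same criterion is used in \cite{BIZ25} to decide whether the closure under fusion of a context-free set of connected structures has bounded treewidth, in which case that closure is context-free. Our criterion instead counts cycles, which lets us bound the size of a witness.

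The abstraction of a derivation by the atoms on its parameters is due to Brotherston et al.\ \cite{BFGN14}, and was adapted to relations in \cite{BBI22,BBIZ23}. Storing bits in equalities between parameters is also a known device \cite{BFGN14}. We use graph lifts \cite{GT87}, and we shorten paths with the two families theorem, as in the method of representative sets \cite{Mon85}.

\subsection{Motivating examples}
Consider the rules $\pr A\leftarrow\emp$ and
\[
\pr A\leftarrow\exists x\,y\,z\,.\ \pr e(x,y)*\pr e(x,z)*\pr{in}(x)*\pr{out}(y)*\pr{out}(z)*\pr A .
\]
They generate any number of paths on three vertices. An element labeled $\pr{in}$ can be identified with one element labeled $\pr{out}$, and nothing else is allowed. Each path has only one $\pr{in}$ element, so a connected gluing of paths closes at most one cycle, and the treewidth is bounded. Now add a rule with $\pr{in}$ and $\pr{out}$ exchanged. Two paths of different kinds can be glued along three pairs of elements, which closes two independent cycles. With many copies of these paths, one can then imitate any bipartite cubic graph, so the treewidth is unbounded.

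The lower bounds rest on the fact that labels can serve as memory. Suppose that one rule puts on a variable all unary labels outside a set $S$, and that a later rule puts on it the labels of a set $S'$. The result is satisfiable iff $S'\subseteq S$. For sets of equal size, this is an equality test. Hence a variable can store a counter with $\binom{R}{\lfloor R/2\rfloor}$ values. Branching at each value of the counter produces doubly exponentially many edges, which can be glued into a clique.

\section{The Separation Logic of Relations}\label{sec:prelim}

We write $[i..j]$ for $\{i,\ldots,j\}$. Logarithms are in base two.

\subsection{Structures and treewidth}
A \emph{structure} interprets finitely many relation symbols, of arities at least one, by finite sets of tuples over an infinite universe. Its \emph{Gaifman graph} joins two elements if they occur in a common tuple. A \emph{tree decomposition} of a graph is a tree of sets of vertices, called \emph{bags}, such that each edge lies in a bag and each vertex lies in a nonempty connected set of bags. The \emph{treewidth} is the least $k\ge0$ for which there is a tree decomposition with bags of size at most $k+1$. The treewidth of a structure is that of its Gaifman graph. Isolated vertices do not affect it.

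\subsection{Inductive definitions}
A \emph{set of inductive definitions} (SID) is a finite set $\Delta$ of rules
\[
\pr B(x_1,\ldots,x_k)\leftarrow\exists y_1\ldots y_m\,.\ \psi*\pr B_1(\bar z_1)*\cdots*\pr B_l(\bar z_l).
\]
The \emph{parameters} $x_i$ and the variables $y_j$ are pairwise distinct, and no other variable occurs in the rule. The formula $\psi$ is a separating conjunction of equalities, disequalities and relation atoms, written $\emp$ if empty. Any rule of \slr\ can be put in this form by renaming its bound variables apart.

The formula $\emp$ holds in structures without tuples. An equality or disequality holds in such a structure if the values of its variables satisfy it. A relation atom holds if the structure has exactly the tuple that it names. A formula $\phi_1*\phi_2$ holds if the tuples can be partitioned into a model of $\phi_1$ and a model of $\phi_2$. Predicates are interpreted by the least fixpoint of the rules. We write $\sem{\pr A}_\Delta$ for the set of models of a nullary predicate $\pr A$.

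\begin{defi}
The problem \twb\ asks, given $\Delta$ and a nullary predicate $\pr A$, whether the treewidth of the structures in $\sem{\pr A}_\Delta$ is bounded.
\end{defi}

An arbitrary sentence $\phi$ is handled by adding a rule $\pr A\leftarrow\phi$. Throughout, $n$ is the size of $\Delta$, and we use the following upper bounds, all at least one:
\begin{itemize}
\item $P$ on the number of predicates and $R$ on the number of relation symbols;
\item $a$ on the arity of the relation symbols;
\item $v$ on the number of variables of a rule and $p$ on the number of predicate atoms in its body.
\end{itemize}
In \cite{BBIZ23} these are $\mathsf{predNo}$, $\mathsf{relNo}$, $\mathsf{maxRelArity}$, $\mathsf{maxVars}$ and $\mathsf{maxPredAtoms}$.

\subsection{Derivation trees}
A \emph{derivation tree} is a finite tree $t$ labeled by rules. A node has one child for each predicate atom in the body of its rule, labeled by a rule for that predicate. The \emph{predicate of a node} is the head predicate of its rule. Give each node its own copy of the variables of its rule. Identify the two sides of each equality, and each parameter of a child with the corresponding argument in its parent. The resulting classes are the \emph{vertices} of $t$. The \emph{bag} of a node is the set of vertices of its variables. Each relation atom of a node \emph{generates} an \emph{atom} over the vertices of $t$.

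An equivalence $\sim$ on the vertices is \emph{admissible} if it separates the two sides of every disequality, and no two occurrences of atoms become equal modulo $\sim$. The tree is \emph{consistent} if the identity is admissible. A tree with an admissible equivalence is consistent. We write $t/{\sim}$ for the structure formed by the atoms of $t$ modulo $\sim$. Unfolding the semantics gives the following description, also used in \cite{BBIZ23}.

\begin{fact}\label{fact:quotient}
Up to renaming of elements, the models of $\pr A$ are the structures $t/{\sim}$, where $t$ is a derivation tree of $\pr A$ and $\sim$ is admissible.
\end{fact}

\subsection{Simplifying assumptions}
An SID is \emph{normal} if it has no equalities, no predicate atom repeats a variable, and all its derivation trees are consistent. In this case distinct variables of a node denote distinct vertices. The bags form a tree decomposition of the Gaifman graph of the tree, of width at most $v-1$.

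An atom over a set $X$ is \emph{feasible} if it is obtained from a relation atom of $\Delta$ by substituting elements of $X$ for the variables. There are at most $\min(R|X|^a,\,n|X|^v)$ such atoms.

\begin{lem}\label{lem:normal}
Every SID $\Delta$ has a normal SID $\Delta^\circ$ with the same models of $\pr A$ and the same bounds $R,a,v,p$. Its predicates have the form $\pr B_{\pi,\beta}$, where $\pr B$ is a predicate of $\Delta$, $\pi$ is a partition of its positions, there is one parameter for each class of $\pi$, and $\beta$ is a set of feasible atoms over the parameters. At a node with predicate $\pr B_{\pi,\beta}$, the set $\beta$, called the \emph{base}, consists of the atoms generated in the subtree that contain only parameters of the node.
\end{lem}
\begin{proof}
First, take each rule and each equivalence on its variables that contains its equalities and separates the sides of its disequalities. Replace the variables by their classes and delete the equalities. Replace each $\pr B(\bar z)$, including the head, by $\pr B_\pi(\bar z')$, where $\pi$ records which entries of $\bar z$ are equal and $\bar z'$ lists them without repetitions. A model of the new rules is a model of $\Delta$. Conversely, given $t/{\sim}$, choose at each node the equivalence induced by $\sim$. So the models are preserved.

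Second, take each new rule and each choice of bases for the predicate atoms in its body. Substitute the arguments for the parameters in these bases. Keep the choice if the resulting atoms and the relation atoms of the rule are pairwise distinct, and annotate the head with those among them that contain only parameters. An atom generated in a subtree can equal an atom generated elsewhere only if it contains only parameters of the root of that subtree. By induction on the height, the bases have the stated meaning, and the annotated trees are exactly the consistent trees of the first step. We identify $\pr A$ with its unique annotated version.
\end{proof}

\section{Gluings and Obstructions}\label{sec:criterion}

In this section we fix a normal SID $\Delta$ and a nullary predicate $\pr A$.

\subsection{Loops, pieces and colors}
A \emph{context} is a derivation tree in which exactly one predicate atom, the \emph{hole}, is left unexpanded. The \emph{trivial} context consists of the hole alone. The \emph{link} of a context is the partial injection $\lambda$ with $\lambda(j)=i$ iff the $j$-th argument of the hole is the $i$-th parameter of the root. A \emph{loop} is a nontrivial context whose root and hole have the same predicate.

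\begin{defi}
Let $C$ be a loop with link $\lambda$. A position is \emph{persistent} if it lies on a cycle of $\lambda$. The root parameters at these positions are the \emph{persistent vertices}. A vertex is \emph{interior} if it is neither a parameter of the root nor an argument of the hole. A \emph{piece} of $C$ is a connected component of the Gaifman graph of $C$ restricted to the interior vertices. The \emph{color} $\col(u)$ of an interior vertex $u$ is obtained by taking the atoms of $C$ that contain $u$ and otherwise only persistent vertices, and replacing $u$ by a symbol $\star$.
\end{defi}

A \emph{marked tree} $(t,\cC)$ is a derivation tree $t$ of $\pr A$ with a set $\cC$ of loops that occur in $t$ on pairwise disjoint sets of nodes. An interior vertex of a loop occurs only in the bags of that loop. We compare the colors of different loops as sets of atoms over $\star$ and the vertices of $t$.

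\begin{defi}\label{def:gluing}
A \emph{gluing} of $(t,\cC)$ is a finite bipartite multigraph between \emph{piece nodes} and \emph{joints}. Each piece node is labeled by a piece of a loop in $\cC$, with repetitions allowed. Each edge at a piece node \emph{carries} a vertex of that piece. We require that:
\begin{enumerate}
\item distinct edges at a piece node carry distinct vertices;
\item distinct edges at a joint carry vertices with disjoint colors.
\end{enumerate}
An \emph{obstruction} is a connected gluing with more edges than nodes.
\end{defi}

\subsection{Marked trees without obstructions}

\begin{lem}\label{lem:forest}
Let $(t,\cC)$ have no obstruction, and let $H$ be the set of vertices of $t$ that are not interior to a loop of $\cC$. Then $\tw(t/{\sim})\le|H|+v$ for every admissible $\sim$.
\end{lem}
\begin{proof}
Let $J$ be the set of classes of $\sim$ that avoid $H$. Form a multigraph $G$ with one piece node for each piece and one joint for each class in $J$. Each vertex of such a class gives an edge between its piece and its class. If $u\sim u'$ are distinct and $\alpha\in\col(u)\cap\col(u')$, then substituting $u$ and $u'$ for $\star$ in $\alpha$ gives two atoms that $\sim$ identifies. This is impossible, so $G$ is a gluing. Since there is no obstruction, each component of $G$ has at most one cycle, where two parallel edges count as a cycle. Delete one joint from each cycle. This leaves a forest $G'$ with a set of joints $J'$.

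Two vertices outside $H$ that occur in a common atom belong to the same piece. So the Gaifman graph of $t/{\sim}$ restricted to $J'$ is the union of the images of the pieces, restricted to $J'$. Each restricted piece is mapped injectively, since $G'$ has no parallel edges. Take a tree decomposition of width at most $v-1$ of each of these images, and a singleton bag for each joint. For each edge of $G'$, connect the bag of the joint to a bag of the piece that contains this class. As $G'$ is a forest, this shows that the restriction to $J'$ has treewidth at most $v-1$.

Each component of the restriction to $J$ contains at most one deleted joint, so that restriction has treewidth at most $v$. Finally, add to all bags the at most $|H|$ classes that meet $H$.
\end{proof}

Call a derivation tree \emph{reduced} if no predicate occurs twice on a branch. There are finitely many reduced trees. Let $\mu(\Delta)$ be the largest number of nodes of a reduced derivation tree of $\pr A$, or $0$ if there is none.

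\begin{lem}\label{lem:skeleton}
Every derivation tree of $\pr A$ can be marked so that $|H|\le v\cdot\mu(\Delta)$.
\end{lem}
\begin{proof}
Choose a node that has the same predicate as the root, and no proper descendant with that predicate. Call it a \emph{skeleton node}. The nodes outside its subtree, if any, form a loop, which we put in $\cC$. Repeat this in the subtree of each child of the skeleton node. The skeleton nodes form a reduced derivation tree of $\pr A$.

The hole arguments of a loop are parameters of the skeleton node below it. Its root parameters belong to the bag of the skeleton node above it, and the topmost loop has none, because $\pr A$ is nullary. Hence $H$ is covered by the bags of the skeleton nodes.
\end{proof}

\subsection{Marked trees with obstructions}
We first pump the loops, so that each piece node has its own copy of a loop, far from the other copies.

\begin{lem}\label{lem:spread}
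Let $G$ be a gluing of $(t,\cC)$ with $m\ge1$ piece nodes. Then $G$ can be relabeled as a gluing of a marked tree $(t',\cC')$ such that:
\begin{enumerate}
\item distinct piece nodes are labeled by pieces of distinct loops;
\item a vertex that occurs in two loops of $\cC'$ is persistent in both;
\item $t'$ has $O(m)$ nodes, with a constant that depends only on $t$ and $v$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\omega=2\cdot v!$ and $q=(m+1)\omega+1$. Replace each $C\in\cC$ by a chain of $q$ copies, numbered from $0$, each plugged into the hole of the previous one. Let $\cC'$ consist of the copies $\omega,2\omega,\ldots,m\omega$ of all loops. If the piece of the $i$-th piece node belongs to $C$, move its label and the labels of its edges to the copy $i\omega$ of $C$. This gives (1) and (3).

Let $\lambda$ be the link of $C$. A vertex that is passed through $v$ consecutive copies of $C$ occupies $v+1$ successive positions, two of which coincide. As $\lambda$ is injective, all these positions lie on a cycle. Each loop of $\cC'$ is preceded and followed by $\omega-1\ge v$ copies that are not in $\cC'$. A vertex that it shares with another loop of $\cC'$ must be passed through one of these two stretches. This proves (2).

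It remains to check that disjoint colors stay disjoint. By the same argument, $\lambda^\omega$ is undefined outside the persistent positions, and by the choice of $\omega$ it is the identity on them. So the persistent vertex at position $j$ of a chosen copy is the $j$-th root parameter of the whole chain. The link $\lambda^q$ of the chain is a restriction of $\lambda$. Which root parameters of the loops coincide is determined by the links and by the nodes outside the loops. In passing from $t$ to $t'$, these nodes are unchanged and the links can only shrink. Hence persistent vertices that coincide in $t'$ come from vertices that coincide in $t$. So if two colors intersect in $t'$, the original colors intersect in $t$.
\end{proof}

We use the following known fact. There are $\varepsilon_0>0$ and arbitrarily large $4$-regular graphs $Y$, with no cycle of length less than five, such that $\tw(Y)\ge\varepsilon_0|V(Y)|$. Indeed, there are $4$-regular expanders of unbounded girth \cite{Mor94}, and expanders have linear treewidth \cite{GM09}. By Petersen's theorem, $Y$ splits into two $2$-factors. Orienting their cycles gives permutations $\sigma_1,\sigma_2$ of $V(Y)$ such that each edge is $\{y,\sigma_i(y)\}$ for exactly one pair $(y,i)$.

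\begin{lem}\label{lem:lift}
If a marked tree has an obstruction, then there are $\varepsilon>0$ and models of $\pr A$ of arbitrarily large treewidth, whose treewidth is at least $\varepsilon$ times their number of tuples.
\end{lem}
\begin{proof}
By deleting edges, we may assume that the obstruction $G$ consists of a spanning tree $T$ and two further edges $e_1,e_2$. Take $Y$ as above. The \emph{lift} $\widetilde G$ has a node $(x,y)$ for each node $x$ of $G$ and each $y\in V(Y)$. An edge $e$ between a piece node $x$ and a joint $j$ gives, for each $y$, an edge from $(x,y)$ to $(j,y)$ if $e\in T$, and to $(j,\sigma_i(y))$ if $e=e_i$. Each node $(x,y)$ meets exactly one copy of each edge at $x$, so $\widetilde G$ is a gluing with the inherited labels. Contracting the trees $T\times\{y\}$ gives $Y$. Therefore $\widetilde G$ has no parallel edges and no cycle of length four.

Apply Lemma~\ref{lem:spread} to $\widetilde G$, obtaining $(t',\cC')$. Distinct edges now carry distinct vertices. Let $\sim$ identify, for each joint, the vertices carried by its edges. Each class with more than one element consists of interior vertices of distinct loops. Two loops meet at most one common class of this kind.

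We claim that $\sim$ is admissible. Interior vertices of distinct loops never share a bag, so no disequality is violated. Suppose that two distinct atoms $\alpha,\alpha'$ become equal. At some position they have distinct vertices $u\sim u'$, interior to distinct loops $C,C'$. Then $\alpha$ is generated in $C$ and $\alpha'$ in $C'$. At any position where they agree, their vertex occurs in both loops, so it is persistent in both. At any position where they differ, their vertices are interior to $C$ and $C'$ and lie in a common class, so they are $u$ and $u'$. Thus $\col(u)\cap\col(u')\ne\emptyset$, contrary to Definition~\ref{def:gluing}.

Let $X_y$ be the image in $t'/{\sim}$ of the pieces of the nodes in $T\times\{y\}$. This set is connected in the Gaifman graph. It meets $X_{\sigma_1(y)}$ and $X_{\sigma_2(y)}$, and each element belongs to at most three such sets. In a tree decomposition of $t'/{\sim}$, replace each bag by the set of those $y$ for which $X_y$ meets the bag. The result is a tree decomposition of $Y$. Hence $3(\tw(t'/{\sim})+1)\ge\varepsilon_0|V(Y)|$, whereas $t'$ has $O(|V(Y)|)$ atoms.
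\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:criterion}
For a normal SID $\Delta$, the following are equivalent:
\begin{enumerate}
\item $\sem{\pr A}_\Delta$ has unbounded treewidth;
\item some model of $\pr A$ has treewidth greater than $v\cdot(\mu(\Delta)+1)$;
\item some marked tree has an obstruction;
\item for some $\varepsilon>0$, there are models of $\pr A$ with arbitrarily many tuples, whose treewidth is at least $\varepsilon$ times their number of tuples.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2) and (4) implies (1). Fact~\ref{fact:quotient} and Lemmas~\ref{lem:forest} and~\ref{lem:skeleton} show that (2) implies (3). Lemma~\ref{lem:lift} shows that (3) implies (4).
\end{proof}

\section{The Optimal Bound on the Treewidth}\label{sec:bound}

Let $\W=\W(P,R,v,a,p)$ be the supremum of the treewidths of the structures in $\sem{\pr A}_\Delta$, over all positive instances $(\Delta,\pr A)$ of \twb\ that respect the five bounds. In this section we put
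\[
Q=Pv^v,\qquad s=Rv^a,\qquad s_0=R(v-1)^a .
\]

\subsection{The size of reduced trees}
The SID $\Delta^\circ$ has at most $Q2^s$ predicates, so $\log\mu(\Delta^\circ)$ is at most about $Q2^s\log(p+1)$. This is not yet optimal. We improve it using the fact that siblings cannot generate the same atom.

\begin{lem}\label{lem:count}
$\log\mu(\Delta^\circ)\le Q\log p+Q\,2^{s_0}(s+3)^2$.
\end{lem}
\begin{proof}
Fix a reduced derivation tree of $\pr A$. Call a node \emph{full} if it has $v$ parameters, \emph{bare} if its base is empty, and \emph{loaded} if it is not bare. A branch has at most $Q2^s$ nodes. At most $Q2^{s_0}$ of them are not full, and at most $Q$ are bare. The bases of the children of a node are pairwise disjoint sets of atoms over its bag, so at most $s$ children are loaded. The \emph{default child} of a node is its first child that is full and loaded, if there is one. A \emph{turn} is a step to a child other than the default child.

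Consider a path from the root. At most $Q2^{s_0}$ of its turns lead to nodes that are not full, and at most $Q$ lead to bare nodes. To count the other turns, cut the path just before each node that is not full. The root is not full, so there are at most $Q2^{s_0}$ segments. A full node has the same bag as its parent, so the bag $X$ is constant along a segment. Along the segment, the set of atoms over $X$ generated in the current subtree can only shrink. It shrinks strictly at a turn to a full loaded node, because the atoms in the base of the default child are lost. So a segment has at most $s$ such turns. In total the path has at most $D=Q2^{s_0}(s+2)$ turns.

Encode the path by a word of length $Q2^s$. Write $0$ for a step to the default child, $i\in[1..s]$ for a turn to the $i$-th loaded child, and a special letter for a turn to a bare child. Then write an end marker and pad with zeros. The word and the list of the ranks of the bare children on the path determine its last node. There are at most $p^Q$ lists for each word. The word has at most $D+1$ nonzero letters, each taking one of $s+2$ values. With $x=2^{-s}$, the number of such words is at most
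\[
x^{-(D+1)}\big(1+(s+2)x\big)^{Q2^s}\le 2^{s(D+1)}e^{(s+2)Q}.
\]
As $D+1\le Q2^{s_0}(s+3)$, the logarithm of this number is at most $Q2^{s_0}(s+3)^2$.
\end{proof}

\subsection{Two counters}
Assume $P\ge4$, $v\ge3$, $a\ge2$ and $p\ge2$. For a relation symbol $\pr r$ of arity at least two, write $\pr e(u,u')$ for $\pr r(u,u',\ldots,u')$. Let $\pr E$ be defined by the single rule $\pr E\leftarrow\exists u\,u'.\,\pr e(u,u')$.

\begin{lem}\label{lem:clique}
Suppose that $\pr A$ has finitely many consistent derivation trees, one of which has $L\ge1$ nodes with predicate $\pr E$. Then $\sem{\pr A}_\Delta$ is treewidth bounded and contains a structure of treewidth greater than $\sqrt L-1$.
\end{lem}
\begin{proof}
There are finitely many models up to renaming. Let $k$ be maximal with $\binom k2\le L$, so that $L<k^2$. The ends of the $L$ atoms generated by $\pr E$ are pairwise distinct and occur nowhere else. Identify the ends of $\binom k2$ of these atoms so that they form a clique on $k$ vertices. This equivalence is admissible, and the clique has treewidth $k-1$.
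\end{proof}

A single rule describes a triangle, so $\W\ge2$ and $\W^2\ge\W+1$. Hence an SID as in Lemma~\ref{lem:clique} that respects the five bounds gives
\begin{equation}\label{eq:clique}
\log\W\ge\tfrac14\log L .
\end{equation}
The first counter is stored in equalities between parameters.

\begin{lem}\label{lem:counter1}
For each $k\in[1..v]$, we have $\log\W\ge\frac14(P-2)\,k^{v-k}\log p$.
\end{lem}
\begin{proof}
Use predicates $\pr B_1,\ldots,\pr B_{P-2}$ with parameters $\bar h=h_1,\ldots,h_k$ and $\bar b=b_1,\ldots,b_{v-k}$. For $d\in[1..k]^{v-k}$, let $\bar h_d$ be the tuple $h_{d_1},\ldots,h_{d_{v-k}}$. Order the pairs $(j,d)\in[1..P-2]\times[1..k]^{v-k}$ linearly. The rule for $\pr A$ quantifies $\bar h$, declares these variables pairwise distinct, and calls $\pr B_j(\bar h,\bar h_d)$ for the first pair $(j,d)$. For each pair $(j,d)$ with successor $(j',d')$, add the rule
\[
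\pr B_j(\bar h,\bar b)\leftarrow \bar b=\bar h_d*\underbrace{\pr B_{j'}(\bar h,\bar h_{d'})*\cdots*\pr B_{j'}(\bar h,\bar h_{d'})}_{p\text{ times}} .
\]
For the last pair, use $p$ copies of $\pr E$ instead. A rule with the wrong value of $d$ would equate two variables of $\bar h$. So there is exactly one consistent derivation tree, and it has $L=p^{(P-2)k^{v-k}}$. Apply~\eqref{eq:clique}.
\end{proof}

The second counter is stored in sets of atoms.

\begin{lem}\label{lem:counter2}
There is an absolute constant $c>0$ such that $\log\W\ge cP\,2^{cs_0}$.
\end{lem}
\begin{proof}
Use $R$ relation symbols of arity $a$. Let $z=\lceil(v-1)/(4a)\rceil$, so that $2z\le v$. Let $\bar h$ consist of $v-2z$ variables, and let $\bar x$ and $\bar y$ consist of $z$ variables each. A \emph{cell} of $\bar x$ is an atom over $\bar h\bar x$ that contains a variable of $\bar x$. Since $v-z\ge(v-1)(1-\frac1{4a})$ and $v-2z\le(v-z)(1-\frac1{4a})$, the number of cells is
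\[
R\big((v-z)^a-(v-2z)^a\big)\ \ge\ R\cdot\tfrac34(v-1)^a\cdot(1-e^{-1/4})\ \ge\ s_0/7 .
\]
Choose two disjoint lists of $m\ge s_0/14-1$ cells, called \emph{tracks} $1$ and $2$. Let $S_1,\ldots,S_M$ be the subsets of $[1..m]$ of size $\lfloor m/2\rfloor$. Then $M\ge2^m/(m+1)\ge2^{m/2-1}$.

Let $\mathit{write}_i(\bar x)$ be the separating conjunction of the cells of both tracks whose index is outside $S_i$. Let $\mathit{read}^k_i(\bar x)$ be that of the cells of track $k$ whose index is in $S_i$. The formula $\mathit{write}_i(\bar x)*\mathit{read}^k_{i'}(\bar x)$ repeats no atom iff $S_{i'}\subseteq S_i$, that is, iff $i=i'$.

Let $J=\lfloor P/2\rfloor-1\ge P/5$. Order the pairs $(j,i)\in[1..J]\times[1..M]$ linearly, starting with $(1,1)$. For $k\in\{1,2\}$, take the rules
\begin{align*}
\pr A&\leftarrow\exists\bar h\,\bar x\,.\ \mathit{write}_1(\bar x)*\pr B^1_1(\bar h,\bar x)*\pr B^2_1(\bar h,\bar x),\\
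\pr B^k_j(\bar h,\bar x)&\leftarrow\exists\bar y\,.\ \mathit{read}^k_i(\bar x)*\mathit{write}_{i'}(\bar y)*\pr B^1_{j'}(\bar h,\bar y)*\pr B^2_{j'}(\bar h,\bar y),\\
\pr B^k_j(\bar h,\bar x)&\leftarrow\mathit{read}^k_i(\bar x)*\pr E .
\end{align*}
The second rule is present when $(j',i')$ is the successor of $(j,i)$, and the third when $(j,i)$ is the last pair. There are $2J+2\le P$ predicates and at most $v$ variables per rule.

In a consistent tree, each node reads the value written by its parent. Conversely, this rule choice gives a consistent tree: siblings read different tracks, and the cells of different instances of $\bar x$ are distinct. So there is exactly one consistent tree, and it has $L=2^{JM}$. Apply~\eqref{eq:clique}.
\end{proof}

\subsection{The bound}

\begin{thm}\label{thm:bound}
There are absolute constants $c_1,c_2>0$ such that, for all $P\ge4$, $R\ge1$, $v\ge3$, $a\ge2$ and $p\ge2$,
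\[
c_1P\Big(2^{c_1R(v-1)^a}+v^{c_1v}\log p\Big)\ \le\ \log\W(P,R,v,a,p)\ \le\ P\Big(2^{c_2R(v-1)^a}+v^{v}\log p\Big).
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:normal}, Theorem~\ref{thm:criterion} and Lemma~\ref{lem:count},
\[
\log\W\le\log(2v)+Pv^v\log p+Pv^v\,2^{s_0}(s+3)^2 .
\]
Since $v\le(v-1)^2$, we have $s\le s_0^2$. Since $a\ge2$, we have $v\log v=O(s_0)$. This gives the upper bound. For the lower bound, average Lemma~\ref{lem:counter2} and Lemma~\ref{lem:counter1} with $k=\lceil v/2\rceil$.
\end{proof}

Taking $k=\lceil v/\log v\rceil$ in Lemma~\ref{lem:counter1} shows that $v^{c_1v}$ can be replaced by $v^{(1-o(1))v}$.

\begin{rem}\label{rem:error}
The main theorem of \cite{BBIZ23} states the bound $v+\max(K,p^K)\cdot(2v+(1+p)Rv^a)$, where $K=PRv^{v+a}$. Take $P=4$ and $a=p=2$. For $v=3$, the logarithm of this expression is $O(R)$, whereas $\log\W=2^{\Omega(R)}$. For $R=1$, it is $2^{O(v\log v)}$, whereas $\log\W=2^{\Omega(v^2)}$. So the stated bound fails. The construction in \cite[Appendix~A.1]{BBIZ23} annotates predicates with sets of atoms, as Lemma~\ref{lem:normal} does. It counts $Rv^a$ annotations per predicate, which is the number of atoms and not the number of sets of atoms.
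\end{rem}

\section{The Complexity of the Treewidth Boundedness Problem}\label{sec:complexity}

A rule with more than two predicate atoms can be split into a chain of rules, using new predicates that take all its variables as parameters. This takes polynomial time and preserves $R$, $a$ and $v$. For the upper bounds we therefore assume $p\le2$, and put
\[
f=\min\big(R(2v+4)^a,\ n(2v+4)^v\big),\qquad N=n\cdot2^{f+v^2}.
\]
There are at most $f$ feasible atoms over $2v+4$ elements. In particular, each color has at most $f$ elements. The SID $\Delta^\circ$ is computable in time $N^{O(1)}$. In the next two subsections, all trees and contexts are those of $\Delta^\circ$.

\subsection{Short obstructions}
We use the skew two families theorem of Frankl \cite{Fra82} and Kalai \cite{Kal84}. It states that if $\gamma_1,\gamma'_1,\ldots,\gamma_k,\gamma'_k$ are sets of size at most $f$, with $\gamma_i\cap\gamma'_i=\emptyset$ for all $i$ and $\gamma_i\cap\gamma'_{i'}\ne\emptyset$ for all $i<i'$, then $k\le\binom{2f}{f}$. The size of the ground set plays no role. This matters here, because the number of persistent vertices in a marked tree can be much larger than $N$.

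\begin{lem}\label{lem:short}
If a marked tree has an obstruction, it has one with at most $12\cdot4^f$ edges and all degrees at most four.
\end{lem}
\begin{proof}
Take an obstruction with the fewest edges. It has exactly one more edge than it has nodes, and no node of degree one. So $\sum_x(\deg x-2)=2$, with nonnegative terms. Hence all degrees are at most four, and the obstruction is the union of at most three paths, possibly closed, whose inner nodes have degree two.

Let $j_1,\ldots,j_k$ be the inner joints of one such path, in order. Let $\gamma_i$ and $\gamma'_i$ be the colors of the vertices carried by the edges that enter and leave $j_i$. They are disjoint. If $\gamma_i\cap\gamma'_{i'}=\emptyset$ for some $i<i'$, contract the subpath from $j_i$ to $j_{i'}$ to a single joint. The result is a smaller obstruction, a contradiction. So $k\le\binom{2f}f\le4^f$, and the path has at most $2k+2\le4\cdot4^f$ edges.
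\end{proof}

\subsection{The algorithm}
The marked tree that contains a short obstruction may still be too large to guess. We replace its parts by finite summaries, in the usual manner \cite{Cou90}.

Let $D$ be a derivation tree or a context, with any root predicate. Place some of the \emph{pebbles} $1,2,3,4$ on distinct vertices of $D$ that are not root parameters. The \emph{terminals} are the root parameters, the hole arguments and the pebbled vertices. They are named by their positions or pebbles. The \emph{profile} of $D$ records:
\begin{itemize}
\item the predicates of the root and of the hole, if there is one;
\item which names are in use, and which of them denote the same vertex;
\item the atoms of $D$ that contain only terminals;
\item the pairs of terminals joined in the Gaifman graph by a path with no terminal as an inner vertex.
\end{itemize}
There are $N^{O(1)}$ possible profiles. A profile is \emph{realizable} if some pebbled $D$ has it.

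\begin{lem}\label{lem:profiles}
The set of realizable profiles is computable in time $N^{O(1)}$.
\end{lem}
\begin{proof}
The profiles of trivial contexts are immediate. Any other $D$ consists of a root rule and at most two trees or contexts $D_i$, at most one of which has a hole. Each pebble lies on an existential variable of the root rule, or on a vertex of one $D_i$ that is not a root parameter of $D_i$.

Let $Z$ consist of the root bag and the terminals of the $D_i$. It contains the terminals of $D$. A vertex outside $Z$ occurs in only one $D_i$, and not in the root bag. So the atoms over $Z$ are those of the root rule and those recorded in the profiles of the $D_i$. A path between vertices of $Z$ splits, at its vertices in $Z$, into edges from the root rule and paths recorded in these profiles. Thus the profile of $D$ is computable in time $N^{O(1)}$ from the root rule, its pebbles, and the profiles of the $D_i$. A least fixpoint iteration computes the realizable profiles.
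\end{proof}

The profile of a context determines its link. The profile of a loop also determines whether its pebbled vertices are interior, and in that case their colors, written over the persistent positions. Interior pebbled vertices lie in one piece iff the recorded pairs between pebbles form a connected graph on the pebbles.

\begin{lem}\label{lem:algorithm}
The complement of \twb\ is decidable in nondeterministic time $N^{O(1)}$, and in deterministic time $N^{O(4^f)}$.
\end{lem}
\begin{proof}
A \emph{certificate} consists of a tree and a bipartite multigraph. The leaves of the tree are labeled by realizable profiles of derivation trees, its unary nodes by realizable profiles of contexts, and its binary nodes by rules with two predicate atoms. The predicates must match along the tree, and the root predicate must be $\pr A$. The piece nodes of the multigraph are distinct unary nodes. Each of them is labeled by the profile of a loop whose pebbles are interior and lie in one piece. The edges at a piece node are labeled by distinct pebbles of its profile.

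The links and the binary rules determine which root parameters of these loops are the same vertex. So the colors of the pebbles can be compared. The certificate is \emph{valid} if the multigraph is connected, has more edges than nodes, and the colors at each joint are pairwise disjoint. Given Lemma~\ref{lem:profiles}, this can be checked in time polynomial in $N$ and the size of the certificate.

Replacing the profiles of a valid certificate by trees and contexts that realize them gives a marked tree with an obstruction. By Theorem~\ref{thm:criterion}, the treewidth is then unbounded.

Conversely, suppose that the treewidth is unbounded. By Theorem~\ref{thm:criterion} and Lemmas~\ref{lem:short} and~\ref{lem:spread}, some marked tree has an obstruction with $O(4^f)$ edges and degrees at most four, whose $m$ piece nodes use distinct loops. Keep only these $m$ loops, and pebble the vertices carried by the edges. Call a node \emph{branching} if two of its children have kept loops in their subtrees. There are fewer than $m$ branching nodes. They lie outside the kept loops, since a loop has only one hole. Removing the kept loops and the branching nodes leaves $O(m)$ connected parts, each of which is a context or a derivation tree. Replacing these parts and the loops by their profiles gives a valid certificate with $O(4^f)$ nodes and edges.

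Since $4^f\le N^2$, such a certificate can be guessed in time $N^{O(1)}$. All such certificates can be enumerated in time $N^{O(4^f)}$.
\end{proof}

\subsection{Storing words on variables}
We turn to lower bounds. Fix an alphabet $\Gamma$ and a length $\ell$. We use a tuple $\bar h$ of variables, called \emph{hubs}. They are quantified and declared pairwise distinct in the rule for $\pr A$. They are passed to every other predicate except $\pr E$, and we omit them from the notation.

For each $(i,\gamma)\in[1..\ell]\times(\Gamma\uplus\{+,-\})$ we need a \emph{cell}: an atom that contains a variable $z$ and otherwise only hubs, such that distinct pairs give distinct atoms. We also need an edge atom $\pr e(u,u')$. We use four encodings.
\begin{enumerate}
\item[(a)] There are no hubs, each cell has its own unary symbol, and $\pr e$ is a binary symbol.
\item[(b)] There is one hub $h_{i,\gamma}$ for each cell, and the cell is $\pr r(z,h_{i,\gamma},\ldots,h_{i,\gamma})$. Here $\pr r$ is any fixed symbol of arity at least two.
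\item[(c)] There are two hubs $h_0,h_1$, and the cell is $\pr r(z,h_{d_1},\ldots,h_{d_k})$. Here $d_1\ldots d_k$ is the binary code of $i-1$ followed by a binary code of $\gamma$, both of fixed length.
\item[(d)] The cells are as in (c), and $\ell=2^m$.
\end{enumerate}
In (b), (c) and (d), $\pr r$ is the only symbol and $\pr e(u,u')$ is $\pr r(u,u',\ldots,u')$.

For $w\in\Gamma^\ell$, let $w^+(z)$ consist of the cells $(i,w_i)$ and $(i,+)$, for all $i$. Let $w^-(z)$ consist of the cells $(i,\gamma)$ with $\gamma\in\Gamma\setminus\{w_i\}$ and the cells $(i,-)$, for all $i$. Then:
\begin{equation}\label{eq:match}
w_1^{\epsilon_1}(z)\text{ and }w_2^{\epsilon_2}(z)\text{ share no cell}\iff\epsilon_1\ne\epsilon_2\text{ and }w_1=w_2 .
\end{equation}

\begin{lem}\label{lem:automaton}
Let $k\le4$, let $\rho\subseteq(\Gamma^\ell)^k$ be given by a finite automaton that reads the $k$ words in parallel, and let $\epsilon_1,\ldots,\epsilon_k$ be signs. One can define a predicate $\rho^{\epsilon_1\ldots\epsilon_k}(z_1,\ldots,z_k)$ whose derivations that keep the hubs distinct generate exactly the formulas
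\[
w_1^{\epsilon_1}(z_1)*\cdots*w_k^{\epsilon_k}(z_k),\qquad(w_1,\ldots,w_k)\in\rho,
\]
each in finitely many ways. The construction takes time polynomial in $|\Gamma|$, the automaton and $\ell$ for (a), (b) and (c), where it uses only the variables $\bar h,z_1,\ldots,z_k$. For (d), it takes time polynomial in $|\Gamma|$, the automaton and $m$.
\end{lem}
\begin{proof}
For (a), (b) and (c), use one predicate for each state and position. For each transition and position, a rule generates the cells prescribed at that position by the letters read, and calls the next predicate. At the last position, the transition must enter a final state, and there is no call.

For (d), use one predicate for each state, with $m$ more parameters $b_1,\ldots,b_m$. They hold the code of the position as a tuple of hubs, and are initially all $h_0$. For each transition and each $j\in[1..m]$, a rule contains the equalities $b_1=h_1,\ldots,b_{j-1}=h_1$ and $b_j=h_0$. It generates the cells at position $\bar b$ and calls the next state with $(h_0,\ldots,h_0,h_1,b_{j+1},\ldots,b_m)$. For each transition into a final state, a further rule contains $b_j=h_1$ for all $j$, generates the cells and makes no call. As $h_0\ne h_1$, the $2^m$ positions are visited in order.
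\end{proof}

\begin{cor}\label{cor:size}
If $\Delta$ has size $n$ and $\sem{\pr A}_\Delta$ is treewidth bounded, then its treewidth is at most $2^{2^{2^{O(n\log n)}}}$. There are such SIDs, with one relation symbol, that have models of treewidth $2^{2^{2^{n^{\Omega(1)}}}}$.
\end{cor}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:bound}. For the lower bound, use encoding (d) with $\Gamma=\{0,1\}$, and read words as numbers. Let $\mathit{Zero}=\{0\}$, $\mathit{Last}=\{2^\ell-1\}$ and $\mathit{Succ}=\{(i,i+1,i+1)\mid i<2^\ell-1\}$. Take the rules
\begin{align*}
\pr A&\leftarrow\exists\bar h\,z\,.\ h_0\ne h_1*\mathit{Zero}^+(z)*\pr B(z),\\
\pr B(z)&\leftarrow\exists z'z''.\ \mathit{Succ}^{-++}(z,z',z'')*\pr B(z')*\pr B(z''),\\
\pr B(z)&\leftarrow\mathit{Last}^-(z)*\pr E .
\end{align*}
The SID has size polynomial in $m$. By \eqref{eq:match}, Lemma~\ref{lem:clique} applies with $L=2^{2^\ell-1}$, where $\ell=2^m$.
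\end{proof}

\subsection{A reduction from tiling}
An instance of the \emph{square tiling problem} consists of a finite set $\Theta$, relations $M_1,M_2\subseteq\Theta^2$, a tile $\theta_0\in\Theta$ and a number $\ell\ge1$. It asks for a map $\tau:[0..2^\ell-1]^2\to\Theta$ with $\tau(0,0)=\theta_0$, such that all pairs $(\tau(x,y),\tau(x+1,y))$ are in $M_1$ and all pairs $(\tau(x,y),\tau(x,y+1))$ are in $M_2$. By the standard encoding of Turing machines \cite{BGG97,vEB97}, this problem is \nexp-hard for $\ell$ in unary, and \nnexp-hard for $\ell=2^m$ with $m$ in unary.

The idea of the reduction is that a derivation guesses $\tau$ and generates edges that stand for the steps of a procedure checking $\tau$. These edges can be glued into a path between two branching gadgets only if the check succeeds.

A \emph{configuration} is a tuple $(x,y,\theta,d)$ with a position $(x,y)$, a tile $\theta$ and a phase $d\in\{1,2,3\}$. Phase $1$ scans the square row by row, and phase $2$ scans it column by column. For $d\in\{1,2\}$, we write $(x,y,\theta,d)\to_{\theta'}\kappa'$ if both of the following hold:
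\begin{itemize}
\item $(\theta,\theta')\in M_d$, or $d=1$ and $x=0$, or $d=2$ and $y=0$;
\item $\kappa'=(x',y',\theta',d)$, where $(x',y')$ is the next position of the scan, or $(x,y)$ is the last position and $\kappa'=(0,0,\theta_0,d+1)$.
\end{itemize}
For a partial map $\tau$, write $\kappa\to_\tau\kappa'$ if $\tau$ assigns a tile $\theta'$ to the position of $\kappa$ and $\kappa\to_{\theta'}\kappa'$. Let $\kappa_{\rm in}=(0,0,\theta_0,1)$ and $\kappa_{\rm fin}=(0,0,\theta_0,3)$. Then $\kappa_{\rm in}\to_\tau^*\kappa_{\rm fin}$ iff $\tau$ is total and respects $M_1$ and $M_2$.

Encode $(x,y,\theta,d)$ by the word of length $\ell$ over $\Gamma=\{0,1\}^2\times\Theta\times\{1,2,3\}$ whose $i$-th letter is $(x_i,y_i,\theta,d)$, where $x_i$ and $y_i$ are the $i$-th least significant bits. Define the following relations:
\begin{itemize}
\item $\mathit{Init}=\{\kappa_{\rm in}\}$ and $\mathit{Fin}=\{\kappa_{\rm fin}\}$;
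\item $\mathit{Next}$ consists of the pairs $((x,y,\theta,1),(x',y',\theta',1))$ such that $(x',y')$ follows $(x,y)$ in the row scan, with arbitrary $\theta,\theta'$;
\item $\mathit{Step}$ consists of the tuples $(w,w,\kappa,\kappa')$ such that $w=(x,y,\theta,1)$, the position of $\kappa$ is $(x,y)$, and $\kappa\to_\theta\kappa'$.
\end{itemize}
Each has an automaton of size polynomial in $|\Theta|$ and independent of $\ell$. The automaton guesses the tiles, the phases and the case that applies, and checks equalities and increments of the coordinates with carry bits. Let $\Delta$ consist of the rules from Lemma~\ref{lem:automaton} and of
\begin{align*}
\pr A&\leftarrow\exists\bar h\,z\,.\ \mathit{distinct}(\bar h)*\mathit{Init}^+(z)*\pr B(z)*\pr T,\\
\pr B(z)&\leftarrow\exists z'.\ \mathit{Next}^{-+}(z,z')*\pr B(z'),\\
\pr B(z)&\leftarrow\exists z'u\,u'.\ \mathit{Step}^{-+-+}(z,z',u,u')*\pr e(u,u')*\pr B(z'),\\
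\pr T&\leftarrow\exists u_1u_2u_3\,.\ \pr e(u_1,u_2)*\pr e(u_2,u_3)*\mathit{Init}^+(u_1)*\mathit{Init}^+(u_2)*\mathit{Init}^+(u_3)*\pr T,\\
\pr T&\leftarrow\exists u_1u_2u_3\,.\ \pr e(u_1,u_2)*\pr e(u_2,u_3)*\mathit{Fin}^-(u_1)*\mathit{Fin}^-(u_2)*\mathit{Fin}^-(u_3)*\pr T,
\end{align*}
together with $\pr B(z)\leftarrow\emp$ and $\pr T\leftarrow\emp$. We call the edge generated by the third rule an \emph{arc}. We call the paths generated by the fourth and fifth rules \emph{sources} and \emph{sinks}. The vertices of arcs, sources and sinks are \emph{ends}. Each end stores one configuration, with a sign.

\begin{lem}\label{lem:tiling}
If the tiling instance has a solution, then $\sem{\pr A}_\Delta$ has unbounded treewidth. Otherwise its treewidth is at most $|\bar h|+2$.
\end{lem}
\begin{proof}
Let $\tau$ be a solution, and let $Y$ be any bipartite graph of maximum degree three. Choose a derivation whose $\pr B$ nodes scan the square and store $(x,y,\tau(x,y),1)$ at position $(x,y)$. Let it generate a source for each left vertex of $Y$ and a sink for each right vertex. For each edge of $Y$ and each step of the run $\kappa_{\rm in}\to_\tau^*\kappa_{\rm fin}$, let it generate one arc for that step, when the scan is at the position of the step.

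For each edge of $Y$, glue its arcs into a path from an unused end of its source to an unused end of its sink. Each identification joins two ends that store the same configuration with opposite signs. The hubs are not identified with anything, and no two edge atoms get the same ends. By \eqref{eq:match}, the equivalence is admissible. The model has $Y$ as a minor. Taking for $Y$ large hexagonal grids shows that the treewidth is unbounded.

Now suppose that there is no solution, and consider a model $t/{\sim}$. By \eqref{eq:match}, each $\pr B$ node that reads its parameter reads the word stored there by its parent. So these nodes scan an initial segment of the square and assign one tile to each position. This defines a partial map $\tau$ with $\tau(0,0)=\theta_0$. Each arc leads from a negative end $\kappa$ to a positive end $\kappa'$ with $\kappa\to_\tau\kappa'$.

By \eqref{eq:match} again, a class of $\sim$ contains at most two ends. If it contains two, they have opposite signs and store the same configuration. So the arcs are glued into directed paths and cycles that follow $\to_\tau$. As $\kappa_{\rm fin}$ is not reachable from $\kappa_{\rm in}$, no source is joined to a sink. Hence each component of the graph formed by the edge atoms is a tree or a cycle. Each remaining edge of the Gaifman graph comes from a cell, so it is incident with the class of a hub. Adding these classes to all bags gives treewidth at most $|\bar h|+2$.
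\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:complexity}\hfill
\begin{enumerate}
\item \twb\ is \connexp-complete. Hardness holds for $R=1$.
\item If $a$ or $v$ is bounded by a constant, then \twb\ is in \conexp. It is \conexp-hard over every fixed signature with a symbol of arity at least two. It is also \conexp-hard for $v=6$ and $a=2$, and for $v=6$ and $R=1$.
\item If $R$, $a$ and $v$ are bounded by constants, then \twb\ is in \ptime. It is \ptime-hard for $R=1$ and $a=v=2$.
\end{enumerate}
\end{thm}
\begin{proof}
The upper bounds follow from Lemma~\ref{lem:algorithm}. In general, $f$ is at most exponential in $n$, so $N$ is at most doubly exponential. If $a$ or $v$ is bounded, then $f$ is polynomial, so $N$ is at most exponential. If $R$, $a$ and $v$ are bounded, then $f$ is bounded and $N=O(n)$, so the deterministic algorithm runs in polynomial time.

Hardness in (1) follows from Lemma~\ref{lem:tiling} with encoding (d). The three hardness claims in (2) follow with encodings (b), (a) and (c), respectively. In (a) and (c) there are at most two hubs and four other variables per rule.

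For (3), we reduce from the emptiness of context-free languages, which is \ptime-complete \cite{JL76}. Turn each production into a rule over nullary predicates, dropping the terminal symbols. If $\pr S$ is the start symbol, add the rules $\pr A\leftarrow\pr S*\pr T$, $\pr T\leftarrow\emp$ and $\pr T\leftarrow\exists u\,u'.\,\pr e(u,u')*\pr T$. If the language is empty, $\pr A$ has no models. Otherwise its models include all cliques.
\end{proof}

\section{Conclusions}

We have determined the largest treewidth of a treewidth-bounded set defined in \slr, up to constants in the exponents. We have also determined the complexity of deciding boundedness, for each choice of which of the measures $R$, $a$ and $v$ are bounded. The thresholds $v=6$ in Theorem~\ref{thm:complexity} and $P=4$ in Theorem~\ref{thm:bound} come from our encodings, and we do not claim that they are minimal. The exact constants in Theorem~\ref{thm:bound} and the exact top exponent in Corollary~\ref{cor:size} remain open.

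\end{document}
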